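\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bf Generalised Fourier transform for the Camassa-Holm spectral problem with rough momentum of arbitrary sign\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Constantin, Gerdjikov and Ivanov found a completeness relation for the squared solutions of the Camassa-Holm spectral problem when the momentum $m=u-u_{xx}$ is a Schwartz function, $\omega>0$ and $m+\omega>0$. We remove all three assumptions. An explicit completeness relation is proved for every real $u$ that is uniformly locally in $H^1$, whatever the type of the spectrum. This covers breaking waves, peakons, all data of finite energy and non-decaying data. The squared solutions are complete if and only if $m+\omega$ vanishes on no interval. The spectral integrals are summed by Riesz means of order one, and no smaller order suffices, even for smooth compactly supported $m$. The original relation for the squared Jost solutions is extended to all finite signed measures $m$.
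\end{abstract}

\section{Introduction}\label{sec:1}

We begin by recalling the spectral problem and what is known about its squared solutions. The Camassa-Holm (CH) equation \cite{CH}
\begin{equation}
u_t-u_{xxt}+2\omega u_x+3uu_x-2u_xu_{xx}-uu_{xxx}=0
\end{equation}
is an isospectral deformation of
\begin{equation}\label{sp}
\Psi_{xx}=\Big(\frac14+\lambda q\Big)\Psi,\qquad q=m+\omega,\qquad m=u-u_{xx}.
\end{equation}
Its Hamiltonian operators are, up to sign, $J_1=q\partial+\partial q$ and $J_2=\partial-\partial^3$. For smooth $q$, a product $F$ of two solutions of (\ref{sp}) satisfies $(J_2+2\lambda J_1)F=0$. Such products, the \emph{squared solutions}, are thus eigenfunctions of the recursion operator $L=-2J_2^{-1}J_1$. They also give the gradients of the spectral data.

Completeness of squared solutions goes back to Borg \cite{Borg}. Expansion formulae for the Zakharov-Shabat and Schr\"odinger problems can be found in \cite{K76,KK,Sachs}. For (\ref{sp}), Constantin, Gerdjikov and Ivanov \cite{CGI} derived the relation
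\begin{equation}\label{old}
\frac{\omega\,\theta(x-y)}{\sqrt{q(x)q(y)}}=-\frac1{2\pi i}\int_{-\infty}^{\infty}\frac{F^-(x,k)F^+(y,k)}{ka^2(k)}\dd k+\sum_{n}\mathop{\rm Res}_{k=i\kappa_n}\frac{F^-(x,k)F^+(y,k)}{ka^2(k)} .
\end{equation}
Here $\theta$ is the step function, $F^\pm$ are the squared Jost solutions, $1/a$ is the transmission coefficient and $i\kappa_n$ are the finitely many zeroes of $a$. They assume that $m$ is a Schwartz function, $\omega>0$ and $q>0$, and they leave aside the case where positivity fails. The relation has since been applied to perturbation theory \cite{GI}, to the CH hierarchy \cite{Iv} and to the stability of smooth solitons \cite{WL,CLLW}, in each case with smooth positive $q$.

These assumptions exclude both peakons and wave breaking. Direct and inverse spectral theory for (\ref{sp}) is now available for indefinite and singular weights \cite{K06,BBW,ET,GW,EK}, but we know of no completeness relation for the squared solutions in that setting. The proof of (\ref{old}) uses WKB asymptotics, which are then lost. In fact the series in (\ref{old}) can diverge once $q$ changes sign (Section \ref{sec:8}).

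Our only standing assumption is that $\omega\ge0$ and that $u$ is real with
\begin{equation}\label{hyp}
\sup_{j\in\mathbb Z}\int_j^{j+1}(u^2+u_x^2)\dd x<\infty .
\end{equation}
We construct a spectral measure $\rho$ and two squared solutions $P(x,\lambda)$, $Q(x,\lambda)$. Our main result, Proposition \ref{main}, is the relation
\begin{multline}\label{new}
\lim_{R\to\infty}\int_{-R}^{R}\Big(1-\frac{|\lambda|}R\Big)\big(Q(x,\lambda)P(y,\lambda)-P(x,\lambda)Q(y,\lambda)\big)\dd\rho(\lambda)\\
=\sgn(x-y)\big(1-e^{-|x-y|}-D_\infty(x,y)\big).
\end{multline}
The convergence is monotone and locally uniform. The term $D_\infty$ is explicit and vanishes if $x$ or $y$ lies in $\supp q$. The rest of the right hand side is twice the kernel of $J_2^{-1}$. The kernel in (\ref{old}) belongs to $J_1^{-1}$, and we extend that relation too: the factor $1/\sqrt{q(x)q(y)}$ has to be replaced by
\begin{equation}\label{kap}
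\varkappa(x,y)=\frac{\sgn q(x)+\sgn q(y)}{2\sqrt{|q(x)q(y)|}} .
\end{equation}

In the proof of (\ref{new}) positivity takes the place of asymptotics. As in \cite{CGI}, we work with a kernel that is quadratic in the Green function. It is a $2\times2$ determinant, and hence a double Stieltjes transform of a non-negative measure. To reduce the double integral to a single one we average indicator functions of intervals, a device known from the theory of Koplienko's spectral shift function \cite{DS}.

Section \ref{sec:2} sets up the spectral problem, and Section \ref{sec:3} contains the local asymptotics needed for (\ref{kap}). The functions $P$, $Q$ are introduced in Section \ref{sec:4}. The completeness relations are proved in Section \ref{sec:5} and written through the Jost solutions in Section \ref{sec:6}. Section \ref{sec:7} treats expansions and the recursion operator. In Section \ref{sec:8} we show that the order of summation is optimal.

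\section{Preliminaries}\label{sec:2}

We use the standard left-definite setting, cf.\ \cite{BBW,GW,EK}, and prove the few facts that we need. Let $\HH=H^1(\R)$ with
\[
\langle f,g\rangle=\int\Big(f'\bar g'+\frac14f\bar g\Big)\dd x .
\]
Then $f(x)=\langle f,e_x\rangle$, where $e_x=e^{-|\cdot-x|/2}$ and $\|e_x\|=1$. The distribution $q$ acts by $q(f)=\int((u+\omega)f+u'f')\dd x$. Summing over unit intervals and using (\ref{hyp}), we see that
\[
\langle Tf,g\rangle=-q(f\bar g)
\]
defines a bounded self-adjoint operator $T$, which commutes with complex conjugation. For $\Psi\in\HH$, equation (\ref{sp}) reads $(1-\lambda T)\Psi=0$.

A solution of (\ref{sp}) means a distributional solution in $H^1_{\rm loc}$. Let $w\in L^2_{\rm loc}$ be a real primitive of $q$. In terms of the quasi-derivative $\Psi^{[1]}=\Psi'-\lambda w\Psi$ (see \cite{SS}) the equation becomes
\[
\Psi'=\lambda w\Psi+\Psi^{[1]},\qquad (\Psi^{[1]})'=\Big(\frac14-\lambda^2w^2\Big)\Psi-\lambda w\Psi^{[1]} .
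\]
This system is traceless and has locally integrable coefficients. So the Wronskian $W(f,g)=fg'-f'g$ of two solutions is constant, and there are solutions $\phi_1,\phi_2$, entire in $\lambda$ and real for real $\lambda$, with $W(\phi_1,\phi_2)=1$. The function
\begin{equation}\label{N}
N(x,y,\lambda)=\frac{g(x)f(y)-f(x)g(y)}{W(f,g)}
\end{equation}
is the same for all pairs of independent solutions $f,g$, and is therefore entire in $\lambda$. Two solutions in $\HH$ have an integrable, hence zero, Wronskian. Thus the non-zero eigenvalues of $T$ are simple.

Let $E$ be the spectral measure of $T$ and $\mu_{xy}=\langle E(\cdot)e_y,e_x\rangle$. These measures are real, $\mu_{xx}(\R)=1$ and $|\mu_{xy}|\le\frac12(\mu_{xx}+\mu_{yy})$. For $\lambda\notin\R$ put
\begin{equation}\label{G}
g_y=(1-\lambda T)^{-1}e_y,\qquad G(x,y,\lambda)=g_y(x)=\int\frac{\dd\mu_{xy}(s)}{1-\lambda s}.
\end{equation}
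Then $g_y$ is the unique solution in $\HH$ of $-g''+(\frac14+\lambda q)g=\delta_y$, and
\begin{equation}\label{en}
\langle g_y,g_x\rangle=\int\frac{\dd\mu_{xy}(s)}{|1-\lambda s|^2}=\frac{\im(\lambda G(x,y,\lambda))}{\im\lambda}.
\end{equation}
We denote by $\sigma_{xy}$ the image of $\mu_{xy}|_{\R\setminus\{0\}}$ under $s\mapsto\lambda=1/s$. It vanishes for $|\lambda|<1/\|T\|$. Finally, let $\Sigma=\supp q$ and $G_\infty(x,y)=\mu_{xy}(\{0\})$.

\begin{lemma}\label{lem1}
i) For $\lambda\notin\R$ there are solutions $\psi^\pm$, unique up to factors, that lie in $H^1$ near $\pm\infty$. They are independent, and
\begin{equation}\label{Gpsi}
G(x,y,\lambda)=G(y,x,\lambda)=\frac{\psi^+(x)\psi^-(y)}{W(\psi^+,\psi^-)},\qquad x\ge y.
\end{equation}
ii) $G_\infty$ is the Dirichlet Green function of $-\partial^2+\frac14$ on $\R\setminus\Sigma$, extended by zero. It is continuous on $\R^2$.
\end{lemma}

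\begin{proof}
i) Let $\psi^\pm$ be the solutions that agree with $g_0$ on $\R_\pm$. The quasi-derivative of $g_0$ jumps by $-1$ at the origin, so $W(\psi^+,\psi^-)=g_0(0)$. This is non-zero by (\ref{en}). The function of $x$ defined by (\ref{Gpsi}) lies in $\HH$ and solves the equation for $g_y$, so it equals $g_y$. If uniqueness failed, then $\psi^+$ or $\psi^-$ would lie in $\HH$, and $T$ would have a non-real eigenvalue.

ii) Suppose $Tf=0$ and $f(x_0)\ne0$. Every test function supported near $x_0$ has the form $f\bar g$ with $g\in\HH$, so $x_0\notin\Sigma$. Conversely, if $f\in\HH$ vanishes on $\Sigma$, it is a limit of functions in $C_c^\infty(\R\setminus\Sigma)\subset\ker T$. Hence $\ker T=H^1_0(\R\setminus\Sigma)$, and $G_\infty$ is the reproducing kernel of this space. It is continuous because $x\mapsto e_x$ is.
\end{proof}

Contour integration will be replaced by the following operation. For $U$ analytic off the real axis and $h\in C_c^\infty(\R)$ let
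\begin{equation}\label{jump}
[U](h)=\lim_{\varepsilon\downarrow0}\frac1{2\pi i}\int h(\tau)\big(U(\tau-i\varepsilon)-U(\tau+i\varepsilon)\big)\dd\tau .
\end{equation}
Entire functions give zero, and $[(\lambda-\lambda_0)^{-1}](h)=h(\lambda_0)$ for real $\lambda_0$. If $\Phi$ is analytic near $\supp h$, Stieltjes inversion in (\ref{G}) gives
\begin{equation}\label{jG}
[\Phi\, G(x,y,\cdot)](h)=-\int h(\lambda)\Phi(\lambda)\lambda\dd\sigma_{xy}(\lambda).
\end{equation}
With a compactly supported Lipschitz function $h$ we associate
\begin{equation}\label{eta}
\eta(s)=h(1/s),\quad\eta(0)=0,\qquad \eta[s,t]=\frac{\eta(s)-\eta(t)}{s-t}.
\end{equation}
The function $\eta$ is Lipschitz and vanishes near $0$. We put $\eta[s,s]=\eta'(s)$ where the derivative exists, and $\eta[s,s]=0$ elsewhere.

\begin{lemma}\label{lem2}
Let $\nu$ be a finite signed measure with compact support in $\R^2$, and let $h\in C_c^\infty(\R)$. Then
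\[
\Big[\iint\frac{\dd\nu(s,t)}{(1-\lambda s)(1-\lambda t)}\Big](h)=-\iint\eta[s,t]\dd\nu(s,t).
\]
\end{lemma}

\begin{proof}
The integrand on the left is the divided difference of $s\mapsto s/(1-\lambda s)$. At fixed $\varepsilon$ the integral in (\ref{jump}) therefore equals $-\iint\eta_\varepsilon[s,t]\dd\nu$, where $\eta_\varepsilon(s)=h_\varepsilon(1/s)$ and $h_\varepsilon$ is the Poisson integral of $h$ at height $\varepsilon$. Now $h_\varepsilon'\to h'$ uniformly, and $h_\varepsilon'(\lambda)=O(\varepsilon|\lambda|^{-3})$ for large $|\lambda|$. Hence $\eta'_\varepsilon\to\eta'$ uniformly.
\end{proof}

By a \emph{cut-off} we mean an even, real, compactly supported Lipschitz function $h$ with $h(0)=1$. We write $h_R(\lambda)=h(\lambda/R)$ and $\eta_R(s)=\eta(Rs)$.

\section{Asymptotics of the Green function for $|\lambda|\to\infty$}\label{sec:3}

This section is not needed for (\ref{new}). We call $x$ a \emph{regular point} if there are real numbers $b$ and $c\neq0$ such that
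\begin{equation}\label{reg}
\int_{-\varepsilon}^{\varepsilon}|w(x+z)-b-cz|^2\dd z=o(\varepsilon^3),\qquad\varepsilon\to0,
\end{equation}
and we then write $q(x)=c$. If $q$ is continuous, every point with $q(x)\ne0$ is regular. If $q$ is a measure, almost every point at which its absolutely continuous part has non-zero density is regular, and $q(x)$ is that density.

The next lemma uses the scaling method that is customary for Weyl functions \cite{Kas,EKT}. Put
\[
\mu^R_{xy}(B)=\sqrt R\,\mu_{xy}(B/R),\qquad \dd\mu^{(c)}(s)=\frac{\mathbf 1_{\{cs<0\}}\dd s}{2\pi\sqrt{|cs|}} .
\]

\begin{lemma}\label{lem3}
Let $x\ne y$ be regular points. Then $\mu^R_{xx}\to\mu^{(q(x))}$ and $\mu^R_{xy}\to0$ vaguely as $R\to\infty$. Moreover, $\mu^R_{xx}([-r,r])\le C_x\sqrt r$ for all $r,R>0$.
\end{lemma}

\begin{proof}
Fix $\zeta\notin\R$. Let $\lambda=R\zeta$, $\varepsilon=R^{-1/2}$, $c=q(x)$ and
\[
v(z)=\varepsilon^{-1}g_x(x+\varepsilon z),\qquad w_\varepsilon(z)=\varepsilon^{-1}\big(w(x+\varepsilon z)-b\big).
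\]
By (\ref{reg}), $w_\varepsilon\to cz$ in $L^2_{\rm loc}$. The equation for $g_x$ and (\ref{en}) give
\begin{gather}
\int\Big(v'f'+\frac{\varepsilon^2}4vf-\zeta w_\varepsilon(vf)'\Big)\dd z=f(0),\qquad f\in C_c^\infty(\R),\label{weak}\\
\|v'\|_{L^2}^2\le\sqrt R\,\|g_x\|^2=\frac{\im(\zeta v(0))}{\im\zeta}.\label{en2}
\end{gather}
Suppose $|v(0)|\to\infty$ along a sequence. Then $v/v(0)\to1$ in $H^1_{\rm loc}$ by (\ref{en2}), and (\ref{weak}) gives $\zeta c\int f\dd z=0$ for all $f$, which is false. So $v(0)$ and $\|v'\|_{L^2}$ stay bounded.

Every weak limit $v_\infty$ in $H^1_{\rm loc}$ satisfies $-v_\infty''+\zeta cv_\infty=\delta_0$ and $v_\infty'\in L^2$. Hence $v_\infty=e^{-\gamma|z|}/(2\gamma)$, where $\gamma^2=\zeta c$ and $\re\gamma>0$. In particular
\[
v(0)\to\frac1{2\gamma}=\int\frac{\dd\mu^{(c)}(s)}{1-\zeta s},
\]
and therefore
\begin{equation}\label{poi}
\int\frac{\dd\mu^R_{xx}(s)}{|1-\zeta s|^2}=\sqrt R\,\|g_x\|^2\to\int\frac{\dd\mu^{(c)}(s)}{|1-\zeta s|^2}=\frac1{4\re\gamma}=\|v_\infty'\|^2_{L^2}.
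\end{equation}
By weak lower semicontinuity, any fixed neighbourhood of $x$ already contributes at least $\|v_\infty'\|_{L^2}^2-o(1)$ to $\sqrt R\,\|g_x\|^2$. Its complement thus contributes $o(1)$. The same holds at $y$, and the Cauchy-Schwarz inequality yields
\begin{equation}\label{poi2}
\int\frac{\dd\mu^R_{xy}(s)}{|1-\zeta s|^2}=\sqrt R\,\langle g_y,g_x\rangle\to0 .
\end{equation}
Up to factors, $|1-\zeta s|^{-2}$ are the Poisson kernels of the half plane. For positive measures, pointwise convergence of Poisson integrals implies vague convergence. We apply this to $\mu^R_{xx}$, $\mu^R_{yy}$ and $\mu^R_{xx}+\mu^R_{yy}+2\mu^R_{xy}$.

Finally, (\ref{poi}) with $\zeta=i$ gives $\mu_{xx}([-r,r])\le C_x\sqrt r$ for small $r$. Since $\mu_{xx}(\R)=1$, this holds for all $r$, and the bound is invariant under the scaling.
\end{proof}

\begin{proposition}\label{asy}
Let $x\ne y$ be regular points and $h$ a cut-off. As $R\to\infty$,
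\begin{align*}
\iint\eta_R[s,t]\dd\mu_{xx}(s)\dd\mu_{yy}(t)&\to-\tfrac14\varkappa(x,y),\\
\iint\eta_R[s,t]\dd\mu_{xy}(s)\dd\mu_{xy}(t)&\to0 .
\end{align*}
\end{proposition}

\begin{proof}
Since $\eta_R[s,t]=R\,\eta[Rs,Rt]$, these are the integrals of $\eta[s,t]$ against $\mu^R_{xx}\otimes\mu^R_{yy}$ and $\mu^R_{xy}\otimes\mu^R_{xy}$. The function $|\eta[s,t]|$ is bounded by constant multiples of $1$, of $|st|^{-1}$ and of $|s-t|^{-1}$. Hence
\[
|\eta[s,t]|\le C(1+|s|)^{-1}(1+|t|)^{-1}.
\]
By the bound in Lemma \ref{lem3}, the complement of $[-r,r]^2$ contributes $O(r^{-1/2})$, uniformly in $R$. Next, $\eta[s,t]$ is continuous off the diagonal. Both product measures are dominated by $(\mu^R_{xx}+\mu^R_{yy})^{\otimes2}$, whose vague limit does not charge the diagonal. So we may pass to the vague limits. This proves the second statement.

For the first we integrate $\eta[s,t]$ against $\mu^{(c)}\otimes\mu^{(c')}$, where $c=q(x)$ and $c'=q(y)$. As $\eta$ is even, the map $(s,t)\mapsto(-t,-s)$ changes the sign of $\eta[s,t]$. If $cc'<0$, this map preserves the measure, and the integral is zero. If $c,c'<0$, we substitute $s=pt$ and use Frullani's integral:
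\begin{align*}
\int_0^\infty\!\!\int_0^\infty\eta[s,t]\frac{\dd s\dd t}{\sqrt{st}}
&=\int_0^\infty\frac{\dd p}{\sqrt p\,(p-1)}\int_0^\infty\big(\eta(pt)-\eta(t)\big)\frac{\dd t}t\\
&=\int_0^\infty\frac{\ln p\dd p}{\sqrt p\,(p-1)}=\pi^2 .
\end{align*}
The limit is then $1/(4\sqrt{cc'})$. For $c,c'>0$ the sign is reversed.
\end{proof}

\section{Squared solutions for an arbitrary spectrum}\label{sec:4}

Under (\ref{hyp}) there need be no Jost solutions. We use the classical spectral matrix instead.

\begin{lemma}\label{lem4}
There are a locally finite measure $\rho\ge0$ on $\R$, a Borel function $\beta:\R\to[0,1]$ and real solutions $\psi(x,\lambda)$, $\chi(x,\lambda)$ of (\ref{sp}) with $W(\psi,\chi)=1$, such that for all $x,y$
\begin{equation}\label{sig}
\dd\sigma_{xy}=\big(\psi(x)\psi(y)+\beta\,\chi(x)\chi(y)\big)\dd\rho .
\end{equation}
The functions $\psi,\chi$ are Borel and locally bounded in $(x,\lambda)$.
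\end{lemma}

\begin{proof}
Given $\lambda_0\in\R$, choose $x_1,x_2$ with $N(x_1,x_2,\lambda_0)\neq0$. For $\lambda$ near $\lambda_0$ there are solutions $\chi_1,\chi_2$, analytic in $\lambda$, with $\chi_i(x_j)=\delta_{ij}$. By (\ref{N}) and (\ref{Gpsi}),
\[
\tilde G(x,y):=G+\frac12\sgn(x-y)N=\frac{\psi^+(x)\psi^-(y)+\psi^-(x)\psi^+(y)}{2W(\psi^+,\psi^-)}
\]
solves (\ref{sp}) in each variable. Thus $\tilde G(x,y)=\sum_{i,j}\chi_i(x)\chi_j(y)\tilde G(x_i,x_j)$. By (\ref{jG}), near $\lambda_0$ we have $\dd\sigma_{xy}=\sum_{i,j}\chi_i(x)\chi_j(y)\dd\sigma_{x_ix_j}$. The matrix measure $(\sigma_{x_ix_j})$ is real, symmetric and non-negative.

Pass to the basis $\phi_1,\phi_2$ and use a locally finite partition of $\R$. This gives $\dd\sigma_{xy}=\sum_{i,j}\phi_i(x)\phi_j(y)M_{ij}\dd\rho$, where we normalise $\rho$ so that the matrix $M(\lambda)\ge0$ has largest eigenvalue $1$. A Borel rotation of $(\phi_1,\phi_2)$ diagonalises $M$.
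\end{proof}

We define the squared solutions
\begin{equation}\label{PQ}
P=\psi^2-\beta\chi^2,\qquad Q=\psi\chi .
\end{equation}
They take over the role of the symplectic basis of \cite{CGI}. Note that $(\psi+i\sqrt\beta\chi)^2=P+2i\sqrt\beta\,Q$. At an eigenvalue, $\beta=0$, $\psi$ is an eigenfunction and $\rho$ has mass $\|\psi\|^{-2}$. Multiplying (\ref{sig}) by $N=\chi(x)\psi(y)-\psi(x)\chi(y)$ gives
\begin{equation}\label{wedge}
N(x,y,\lambda)\dd\sigma_{xy}(\lambda)=\big(Q(x,\lambda)P(y,\lambda)-P(x,\lambda)Q(y,\lambda)\big)\dd\rho(\lambda).
\end{equation}
For bounded Borel $h$ with compact support we put
\begin{equation}\label{S}
S[h](x,y)=\int h(\lambda)\big(Q(x,\lambda)P(y,\lambda)-P(x,\lambda)Q(y,\lambda)\big)\dd\rho(\lambda).
\end{equation}
This is a continuous function of $(x,y)$. By (\ref{wedge}) it does not depend on the choices made in Lemma \ref{lem4}.

\section{Completeness relations for the squared solutions}\label{sec:5}

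Let us consider the determinants
\begin{align*}
D(x,y,\lambda)&=G(x,x,\lambda)G(y,y,\lambda)-G(x,y,\lambda)^2,\\
D_\infty(x,y)&=G_\infty(x,x)G_\infty(y,y)-G_\infty(x,y)^2
\end{align*}
and the measure
\[
\nu_{xy}=\tfrac12(\mu_{xx}\otimes\mu_{yy}+\mu_{yy}\otimes\mu_{xx})-\mu_{xy}\otimes\mu_{xy}.
\]
By Lemma \ref{lem1}, $D_\infty$ depends only on $\Sigma$ and vanishes when $x$ or $y$ lies in $\Sigma$.

\begin{lemma}\label{lem5}
i) For $\lambda\notin\R$,
\begin{equation}\label{D}
\sgn(x-y)N(x,y,\lambda)G(x,y,\lambda)=D(x,y,\lambda)=\iint\frac{\dd\nu_{xy}(s,t)}{(1-\lambda s)(1-\lambda t)}.
\end{equation}
ii) The measure $\nu_{xy}$ is non-negative, with total mass $1-e^{-|x-y|}$.

\noindent
iii) Its restriction to the diagonal $s=t$ is a point mass $D_\infty(x,y)$ at the origin.
\end{lemma}

\begin{proof}
i) For the first equality use (\ref{Gpsi}), and (\ref{N}) with $f=\psi^+$, $g=\psi^-$. The second follows from (\ref{G}).

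ii) Let $E\otimes E$ be the joint spectral measure of $T\otimes1$ and $1\otimes T$ in $\HH\otimes\HH$. Then
\[
\nu_{xy}(B)=\tfrac12\big\|(E\otimes E)(B)(e_x\otimes e_y-e_y\otimes e_x)\big\|^2,
\]
since both sides are measures that agree on rectangles. The total mass is $1-\langle e_x,e_y\rangle^2$.

iii) On the diagonal a product measure is carried by the common atoms of its factors. The mass of $\nu_{xy}$ at $(s,s)$ is the Gram determinant of $E(\{s\})e_x$ and $E(\{s\})e_y$. For $s\ne0$ it vanishes, because $E(\{s\})$ has rank at most one.
\end{proof}

The signed measure (\ref{wedge}) can be exponentially large at infinity. We control it through the primitive
\begin{equation}\label{Xi}
\Xi(x,y,\lambda)=\sgn(x-y)\int_0^\lambda\tau N(x,y,\tau)\dd\sigma_{xy}(\tau).
\end{equation}
Here $\int_0^\lambda$ means $\int_{(0,\lambda)}$ for $\lambda>0$ and $-\int_{(\lambda,0)}$ for $\lambda<0$.

\begin{proposition}\label{key}
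Let $I(s,t)$ be the open interval with ends $s$ and $t$. For all $x,y$ and almost all $\lambda$,
\begin{equation}\label{xi}
\Xi(x,y,\lambda)=\xi(1/\lambda),\qquad \xi(r):=\iint_{s\ne t}\frac{\mathbf 1_{I(s,t)}(r)}{|s-t|}\dd\nu_{xy}(s,t).
\end{equation}
Consequently $\Xi\ge0$, and
\begin{equation}\label{sum}
\int_{-\infty}^\infty\Xi(x,y,\lambda)\frac{\dd\lambda}{\lambda^2}=1-e^{-|x-y|}-D_\infty(x,y).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem5} and Tonelli's theorem, $\xi\ge0$ and $\int\xi\dd r$ equals the right hand side of (\ref{sum}). Also $\xi(r)=0$ for $|r|>\|T\|$.

Let $h$ be Lipschitz with compact support. Off the diagonal, $\eta[s,t]$ is the mean of $\eta'$ over $I(s,t)$. The diagonal does not contribute to $\iint\eta[s,t]\dd\nu_{xy}$, since $\eta'(0)=0$. Hence
\begin{equation}\label{spl}
\iint\eta[s,t]\dd\nu_{xy}=\int\eta'(r)\xi(r)\dd r=-\int h'(\lambda)\xi(1/\lambda)\dd\lambda .
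\end{equation}
For smooth $h$, Lemma \ref{lem2}, (\ref{D}) and (\ref{jG}) show that the left hand side equals
\[
-[D](h)=\sgn(x-y)\int h\lambda N\dd\sigma_{xy}=-\int h'(\lambda)\,\Xi(x,y,\lambda)\dd\lambda .
\]
So $\Xi(x,y,\lambda)-\xi(1/\lambda)$ is almost everywhere constant. Both terms vanish near $\lambda=0$, which proves (\ref{xi}). One-sided continuity gives $\Xi\ge0$ for every $\lambda$, and the substitution $r=1/\lambda$ gives (\ref{sum}).
\end{proof}

The Riesz means of order $\alpha$ are
\[
S_R^\alpha=S\big[(1-|\lambda|/R)^\alpha\mathbf 1_{(-R,R)}\big],\qquad\alpha\ge0 .
\]
Thus $S^0_R$ is the ordinary partial integral.

\begin{proposition}[Completeness relation]\label{main}
Assume (\ref{hyp}), and let
\[
S_\infty(x,y)=\sgn(x-y)\big(1-e^{-|x-y|}-D_\infty(x,y)\big).
\]
i) The function $\sgn(x-y)S^1_R(x,y)$ is non-negative and non-decreasing in $R$, and $S^1_R\to S_\infty$ locally uniformly on $\R^2$.

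\noindent
ii) For every cut-off $h$, the kernels $S[h_R]$ are uniformly bounded and tend to $S_\infty$ locally uniformly.

\noindent
iii) For each $(x,y)$ there is a set $Z\subset(1,\infty)$ with $\int_Z\dd R/R<\infty$, such that $S^0_R(x,y)\to S_\infty(x,y)$ as $R\to\infty$ outside $Z$.
\end{proposition}

\begin{proof}
By (\ref{wedge}) and (\ref{Xi}), $\sgn(x-y)S[h]=\int(h/\lambda)\dd\Xi$. For absolutely continuous $h$ with compact support, integration by parts gives
\begin{equation}\label{parts}
\sgn(x-y)S[h](x,y)=\int\big(h(\lambda)-\lambda h'(\lambda)\big)\,\Xi(x,y,\lambda)\frac{\dd\lambda}{\lambda^2}.
\end{equation}

i) For $h=(1-|\lambda|/R)_+$ we have $h-\lambda h'=\mathbf 1_{(-R,R)}$ almost everywhere. Therefore
\[
\sgn(x-y)S^1_R(x,y)=\int_{-R}^R\Xi(x,y,\lambda)\frac{\dd\lambda}{\lambda^2}.
\]
Monotone convergence now follows from Proposition \ref{key}. The functions $|S^1_R|$ and $|S_\infty|$ are continuous, so the convergence is locally uniform by Dini's theorem.

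ii) We have $|h_R-\lambda h_R'-1|\le C\min(1,|\lambda|/R)$. So (\ref{parts}) and (\ref{sum}) give a uniform bound and, for every $r>0$,
\[
|S[h_R]-S_\infty|\le Cr/R+C|S_\infty-S^1_r| .
\]
Let $R\to\infty$ and then $r\to\infty$.

iii) Integration by parts over $(-R,R)$ gives
\[
\sgn(x-y)(S^0_R-S^1_R)=\frac{\Xi(x,y,R)+\Xi(x,y,-R)}R=:\Delta(R)\ge0 .
\]
By (\ref{sum}), $\int_0^\infty\Delta(R)\dd R/R\le1$. Choose $\varepsilon(R)\downarrow0$ so slowly that $\Delta/\varepsilon$ is still integrable against $\dd R/R$, and take $Z=\{R>1:\Delta(R)>\varepsilon(R)\}$.
\end{proof}

One more power of $\lambda$ produces the kernel associated with $J_1$.

\begin{proposition}\label{weighted}
Assume (\ref{hyp}). For every cut-off $h$ and all regular points $x\neq y$,
\begin{equation}
\lim_{R\to\infty}S[\lambda h_R](x,y)=-\tfrac14\sgn(x-y)\,\varkappa(x,y).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{xi}) and (\ref{spl}),
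\[
\sgn(x-y)S[\lambda h_R]=-\int h_R'\,\Xi\dd\lambda=\iint\eta_R[s,t]\dd\nu_{xy}.
\]
It remains to apply Proposition \ref{asy}.
\end{proof}

\begin{example}\label{ex1}
Let $\omega=0$ and let $u$ be any real function in $H^1(\R)$. Then $\|T\|\le C\|u\|$, and approximation of $u$ by test functions shows that $T$ is compact. Let $\lambda_n$ be the eigenvalues of (\ref{sp}) and $\psi_n$ real eigenfunctions with $\|\psi_n\|=1$. Choose real solutions $\chi_n$ with $W(\psi_n,\chi_n)=1$, and put $P_n=\psi_n^2$, $Q_n=\psi_n\chi_n$. Then
\[
S_\infty(x,y)=\lim_{R\to\infty}\sum_{|\lambda_n|<R}\Big(1-\frac{|\lambda_n|}R\Big)\big(Q_n(x)P_n(y)-P_n(x)Q_n(y)\big).
\]
For a single peakon at the origin there is one term, with $P_1=e^{-|x|}$ and $Q_1=\sgn(x)(1-e^{-|x|})$. Here $G_\infty=e^{-|x-y|/2}-e^{-(|x|+|y|)/2}$, and the identity can be checked directly. For instance, both sides equal $e^{-y}-e^{-x}$ when $x>y>0$.
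\end{example}

\section{Completeness relation for the squared Jost solutions}\label{sec:6}

In this section $\omega>0$ and $m$ is any finite signed measure. Then $u=\frac12e^{-|\cdot|}*m$ satisfies (\ref{hyp}). Put
\[
\lambda(k)=-\frac1\omega\Big(k^2+\frac14\Big),\qquad\lambda_*=\lambda(0).
\]
This maps the upper half plane $\C_+$ conformally onto $\C\setminus(-\infty,\lambda_*]$. The Jost solutions are defined by
\[
f^\pm(x,k)=e^{\pm ikx}+\lambda(k)\int_x^{\pm\infty}\frac{\sin k(z-x)}k\,f^\pm(z,k)\dd m(z).
\]
By the usual Volterra iteration they are analytic in $\C_+$ and continuous up to $\R\setminus\{0\}$. The same holds for $a(k)=W(f^-,f^+)/(2ik)$, and $|a|\ge1$ on $\R\setminus\{0\}$. For $k\in\C_+$ we may take $\psi^\pm=f^\pm$ in (\ref{Gpsi}).

The zeroes of $a$ in $\C_+$ correspond to eigenvalues $\lambda_n=\lambda(i\kappa_n)$, $\kappa_n>0$. They are simple, because $G$ has only simple poles. In contrast with \cite{CGI}, the $\kappa_n$ may exceed $1/2$ and may accumulate at $0$ and at $\infty$.

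Let $F^\pm=(f^\pm)^2$. A dot denotes $\partial_k$, and an index $n$ denotes evaluation at $i\kappa_n$. Fix $r>0$ different from all $\kappa_n$. Let $\Gamma$ be the real axis, run from left to right, with $[-r,r]$ replaced by the upper semicircle.

\begin{proposition}\label{jost}
Let $h$ be a smooth cut-off that equals $1$ near the origin. For large $R$, put $\mathsf h(k)=h(\lambda(k)/R)$ on the real and imaginary axes, and $\mathsf h=1$ on the semicircle. Then for all regular points $x\ne y$
\begin{multline}\label{jostrel}
\omega\,\varkappa(x,y)\,\theta(x-y)=\lim_{R\to\infty}\bigg\{-\frac1{2\pi i}\int_\Gamma\mathsf h(k)\frac{F^-(x,k)F^+(y,k)}{ka^2(k)}\dd k\\
+\sum_{\kappa_n>r}\frac1{i\kappa_n\dot a_n^2}\Big(\partial_k-\frac1{i\kappa_n}-\frac{\ddot a_n}{\dot a_n}\Big)\big(\mathsf h(k)F^-(x,k)F^+(y,k)\big)\Big|_{k=i\kappa_n}\bigg\}.
\end{multline}
\end{proposition}

\begin{proof}
Let $A(x,y,\lambda)=\psi^-(x)\psi^+(y)/W(\psi^+,\psi^-)$. Then $A=G$ for $x<y$ and $A=G+N$ for $x>y$. By (\ref{D}),
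\begin{equation}\label{A}
A^2=G^2+\theta(x-y)(2D+N^2).
\end{equation}
Since $N$ is entire, Lemma \ref{lem2} and Proposition \ref{asy} give
\[
2\omega[A^2](h_R)\to\omega\,\varkappa(x,y)\,\theta(x-y).
\]

We now compute $2\omega[A^2](h_R)$ in the variable $k$. As $W(f^+,f^-)=-2ika$,
\begin{equation}\label{form}
2\omega A^2\dd\lambda=\frac{F^-(x,k)F^+(y,k)}{ka^2(k)}\dd k .
\end{equation}
For large $R$, $h_R=1$ on a neighbourhood of the real diameter of the disc $|\lambda-\lambda_*|\le r^2/\omega$. By Cauchy's theorem, the parts of the lines $\im\lambda=\pm\varepsilon$ in (\ref{jump}) that lie in this disc may be replaced by arcs of its boundary. Now let $\varepsilon\to0$.

To the left of the disc, $A^2$ has continuous boundary values, and the lower side of the cut corresponds to $k>0$. The two sides of the cut and the circle together form the image of $\Gamma$ with reversed orientation. This gives the integral in (\ref{jostrel}).

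To the right of the disc, $A^2$ is meromorphic, with poles of order at most two at the $\lambda_n$. Finitely many of them lie in $\supp h_R$. Each contributes the residue of (\ref{form}) times $h_R$, where $h_R$ is replaced by its first order Taylor polynomial. The expansion
\[
a^2=\dot a_n^2(k-i\kappa_n)^2\Big(1+\frac{\ddot a_n}{\dot a_n}(k-i\kappa_n)+\dots\Big)
\]
turns these residues into the sum in (\ref{jostrel}).
\end{proof}

\begin{remark}
Under the assumptions of \cite{CGI} there are finitely many $\kappa_n$, and the asymptotics given there make the improper integral converge for $x\ne y$. The cut-off can then be dropped. For small $r$, (\ref{jostrel}) becomes (\ref{old}), with the path passing above $k=0$. Proposition \ref{jost} needs no assumption on $a(k)$ at $k=0$.
\end{remark}

\begin{remark}\label{rem2}
Proposition \ref{main}, which holds at all points, can also be written through $F^\pm$. By (\ref{A}), $A(x,y)^2-A(y,x)^2-2NG$ is entire. Put $H(k)=F^-(x,k)F^+(y,k)-F^+(x,k)F^-(y,k)$. Then (\ref{jG}) and (\ref{form}) show that the measure (\ref{wedge}) consists of
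\[
\frac1{4\pi\omega k\lambda(k)}\im\frac{H(k)}{a^2(k)}\dd k\quad(k>0)\qquad\text{and the masses}\qquad\frac{i\dot H_n}{4\omega\lambda_n\kappa_n\dot a_n^2}\quad\text{at }\lambda_n .
\]
There is one further mass if $\lambda_*$ is an eigenvalue.
\end{remark}

\section{Expansions over the squared solutions and the recursion operator}\label{sec:7}

We return to the general assumption (\ref{hyp}). For a finite complex measure $\varphi$ let
\begin{equation}\label{X}
X(x)=\frac12\int\sgn(x-y)\big(1-e^{-|x-y|}\big)\dd\varphi(y),
\end{equation}
so that $J_2X=\varphi$. Every Schwartz function $X$ has this form. We call $\varphi$ \emph{admissible} if for all $x$ and $R$
\[
\int\Big(\int_{[-R,R]}|N(x,y,\lambda)|\dd|\sigma_{xy}|(\lambda)\Big)\dd|\varphi|(y)<\infty .
\]
Since $P$ and $Q$ are linearly independent, (\ref{wedge}) then shows that the generalised Fourier coefficients
\[
\varphi_P(\lambda)=\int P(y,\lambda)\dd\varphi(y),\qquad\varphi_Q(\lambda)=\int Q(y,\lambda)\dd\varphi(y)
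\]
exist for $\rho$-almost every $\lambda$.

\begin{lemma}
A finite measure $\varphi$ is admissible in each of the following cases:

i) $\varphi$ has compact support;

ii) $\omega=0$ and $u\in H^1(\R)$;

iii) $\omega>0$, $m$ is a measure and $\int(1+|y|)(\dd|m|+\dd|\varphi|)<\infty$.
\end{lemma}

\begin{proof}
Case i) follows from the local boundedness of $N$.

Apply (\ref{parts}) and (\ref{sum}) to a function $h$ supported near an isolated eigenvalue. This shows that the mass of (\ref{wedge}) at that eigenvalue is bounded in $(x,y)$. Together with Example \ref{ex1} it proves ii).

In case iii), the eigenvalues in $(\lambda_*,0)$ are counted by the negative squares of the form
\[
\langle(T+4\omega)f,f\rangle=4\omega\int|f'|^2\dd x-\int|f|^2\dd m .
\]
Their number is finite by Bargmann's bound, so $(\lambda_*,R]$ contains finitely many eigenvalues. For $\lambda\in[-R,\lambda_*]$ the number $k$ is real. The Volterra equation based at $x$, the bound $|\sin kz|\le|kz|$ and Gronwall's inequality give
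\[
|N(x,y,\lambda)|\le|x-y|\exp\Big(R\int|z-x|\dd|m|(z)\Big).
\]
Finally, $|\sigma_{xy}|(\R)\le1$.
\end{proof}

\begin{proposition}\label{expn}
Let $\varphi$ be admissible, $X$ given by (\ref{X}) and $h$ a cut-off. Then, locally uniformly for $x\in\Sigma$,
\begin{equation}\label{expX}
X(x)=\lim_{R\to\infty}\frac12\int h_R(\lambda)\big(Q(x,\lambda)\varphi_P(\lambda)-P(x,\lambda)\varphi_Q(\lambda)\big)\dd\rho(\lambda).
\end{equation}
For $x\notin\Sigma$ the limit is $X(x)-\frac12\int\sgn(x-y)D_\infty(x,y)\dd\varphi(y)$.
\end{proposition}

\begin{proof}
By Fubini's theorem the expression under the limit is $\frac12\int S[h_R](x,y)\dd\varphi(y)$. Apply part ii) of Proposition \ref{main}.
\end{proof}

We call the squared solutions \emph{complete} if $\varphi=0$ is the only admissible measure with $\varphi_P=\varphi_Q=0$ $\rho$-almost everywhere.

\begin{cor}
The squared solutions are complete if and only if $\supp(m+\omega)=\R$.
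\end{cor}

\begin{proof}
If $\Sigma=\R$ and the coefficients vanish, then $X=0$ by (\ref{expX}), and so $\varphi=J_2X=0$. If $\Sigma\ne\R$, take $X\in C_c^\infty(\R\setminus\Sigma)$, $X\neq0$. Every squared solution satisfies $J_2F=0$ off $\Sigma$. Hence all of them are annihilated by $\varphi=J_2X\ne0$.
\end{proof}

For smooth $q$, the function $\frac12N(x,y,\zeta)G(x,y,\zeta)$ is a product of solutions on either side of $x=y$. It is $C^1$ in $x$, and its second derivative jumps by $-1$. It is therefore a fundamental solution of $J_2+2\zeta J_1=J_2(1-\zeta L)$. This resolvent kernel of the recursion operator makes sense for every $q$, and it has the following spectral decomposition.

\begin{cor}
For $\zeta\notin\R$, every cut-off $h$ and all $x,y$,
\[
N(x,y,\zeta)G(x,y,\zeta)=\sgn(x-y)D_\infty(x,y)+\lim_{R\to\infty}S\Big[\frac{\lambda h_R}{\lambda-\zeta}\Big](x,y).
\]
\end{cor}

\begin{proof}
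The mean of $(1-\zeta r)^{-2}$ over $I(s,t)$ is $(1-\zeta s)^{-1}(1-\zeta t)^{-1}$. By Lemma \ref{lem5} and (\ref{xi}),
\[
D(x,y,\zeta)-D_\infty(x,y)=\int\frac{\xi(r)\dd r}{(1-\zeta r)^2}=\int\frac{\Xi(x,y,\lambda)\dd\lambda}{(\lambda-\zeta)^2}.
\]
By dominated convergence, this is also the limit of (\ref{parts}) for the function $\lambda h_R/(\lambda-\zeta)$.
\end{proof}

\section{Optimality of the order of summation}\label{sec:8}

The need for summation is not only a matter of roughness. It also arises from tunnelling between two regions where $q$ is negative.

\begin{proposition}\label{sharp}
Let $m\in C_c^\infty(\R)$ be even, with $q(0)>0$ and $q<0$ somewhere. Then there are $\varphi\in C_c^\infty(\R)$ and $R_j\to\infty$ with the following property. For every $\alpha\in[0,1)$ there is $c_\alpha>0$ such that, for large $j$,
\begin{equation}\label{div}
\iint S^\alpha_{R_j}(x,y)\,\varphi(x)\varphi(-y)\dd x\dd y\ge\exp\big(c_\alpha\sqrt{R_j}\big).
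\end{equation}
Thus the Riesz means of order less than one diverge even as distributions.
\end{proposition}

\begin{proof}
We first find pairs of exponentially close eigenvalues. Write $q=q_+-q_-$ with $q_\pm=\max(\pm q,0)$. As $q_-$ has compact support, $T$ is a compact perturbation of a non-positive operator. Its form is positive on functions supported in $\{q<0\}$. So the positive spectrum of $T$ is an infinite sequence of simple eigenvalues tending to $0$. Let $s$ be one of them and $\psi_s$ a real eigenfunction with $\|\psi_s\|=1$. It is even or odd, and $|\psi_s|\le1$.

Choose $c,d>0$ with $q\ge c$ on $[-2d,2d]$, and put $\gamma=\sqrt{c/s}$. The maximum principle on this interval gives
\[
|\psi_s(x)|\le\frac{\cosh\gamma x}{\cosh2\gamma d}\le2e^{-\gamma d},\qquad|x|\le d.
\]
Let $\vartheta$ be smooth and odd, with $|\vartheta|\le1$ and $\vartheta=1$ on $[d,\infty)$. Then $v=\vartheta\psi_s$ has the parity opposite to that of $\psi_s$. For $f\in\HH$, the identity $\langle(1-s^{-1}T)\psi_s,\vartheta f\rangle=0$ gives
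\[
\langle(1-s^{-1}T)v,f\rangle=\int\psi_s(2\vartheta'\bar f'+\vartheta''\bar f)\dd x .
\]
Hence $\|(T-s)v\|\le Cse^{-\gamma d}$. Since $q>0$ wherever $\vartheta^2\neq1$,
\[
\|T\|\,\|v\|^2\ge-\int q\vartheta^2\psi_s^2\dd x\ge-\int q\psi_s^2\dd x=s .
\]
So the restriction of $T$ to functions of the parity of $v$ has a spectral point $t$ with $|s-t|\le Ce^{-\gamma d}$. For small $s$, $t$ is a positive eigenvalue, and $t\ne s$ by simplicity. Relabel the pair so that $t<s$, and let $R=1/t$. We obtain a sequence of values $R\to\infty$ along which
\begin{equation}\label{gap}
0<1-t/s\le e^{-c'\sqrt R},\qquad c'>0 .
\end{equation}

Next we use positivity to discard the rest of the spectrum. Put
\[
V(x,y)=\psi_s(x)\psi_t(y)-\psi_t(x)\psi_s(y).
\]
The measure $\nu_{xy}\ge0$ has mass $V^2/2$ at each of $(s,t)$ and $(t,s)$. By (\ref{xi}) and left continuity,
\begin{equation}\label{low}
\Xi(x,y,\lambda)\ge\frac{V(x,y)^2}{s-t},\qquad\frac1s<\lambda\le\frac1t .
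\end{equation}
Let $0<\alpha<1$ and $h=(1-|\lambda|/R)_+^\alpha$. Then $(h-\lambda h')/\lambda^2=-(h/\lambda)'$ is non-negative. Keeping only the interval $(1/s,1/t)$ in (\ref{parts}), we find
\[
\sgn(x-y)S^\alpha_R(x,y)\ge\frac{V^2}{s-t}\,s\,h(1/s)=(1-t/s)^{\alpha-1}V(x,y)^2 .
\]
Letting $\alpha\downarrow0$ extends this to $\alpha=0$.

Take $\varphi\in C_c^\infty(0,\infty)$ with $\varphi\ge q_-$ on $(0,\infty)$. Then $\int\varphi\psi_s^2\ge\frac12\int q_-\psi_s^2\ge s/2$, and likewise for $t$. The two eigenfunctions have opposite parity, so
\[
\iint V(x,y)^2\varphi(x)\varphi(-y)\dd x\dd y=2\int\varphi\psi_s^2\int\varphi\psi_t^2+2\Big(\int\varphi\psi_s\psi_t\Big)^2\ge\frac{st}2\ge\frac1{2R^2}.
\]
On the support of $\varphi(x)\varphi(-y)$ we have $x>y$. Together with (\ref{gap}) this proves (\ref{div}).
\end{proof}

\begin{remark}
Let $\omega>0$ and let $m$ be as in Proposition \ref{sharp}. Sum the residues in (\ref{old}) over $0<\lambda_n<R$, and subtract the same sum with $x$ and $y$ interchanged. By Remark \ref{rem2} the result is $-4\omega\sgn(x-y)\,\Xi(x,y,R)$. By (\ref{low}), the series in (\ref{old}) therefore diverges as a distribution. So the cut-off in (\ref{jostrel}) is essential.
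\end{remark}

\section{Conclusions}

The completeness relation for the squared solutions of the CH spectral problem does not depend on positivity, smoothness or decay of the momentum. It follows from self-adjointness in $H^1$, through the positivity of the measure $\nu_{xy}$. The only obstruction to completeness is an interval on which $m+\omega$ vanishes, and $D_\infty$ measures its effect exactly. In this generality the integrals must be summed, and the least order of Riesz means that always works is one.

We have not treated the canonical relations between $P$ and $Q$, or the higher flows of the hierarchy, for rough $q$. Nor have we considered the spectral problem quadratic in $\lambda$ \cite{EK}, which describes conservative solutions at the instants when energy concentrates.

\end{document}
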